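\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\gap}{\vspace{5pt}}

\title{On the realization of critical orbit portraits by rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which critical orbit portraits are realized by rational maps, within a class of portraits with a fixed critical point in which the degree, multiplicities, periods and preperiods are unbounded. Given two sufficiently ramified isolated fixed points, we also realize arbitrary collisions of critical orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a rational map of degree $d\geq 2$ whose critical points have finite forward orbits. Its {\em critical orbit portrait} records the action of $f$ on the union of these orbits, together with the local degrees. Abstractly, a {\em portrait of degree $d$} is a finite set $Z$ with maps $\tau:Z\to Z$ and $\deg:Z\to\mathbb N$ such that
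\[ \sum_{z\in Z}(\deg z-1)=2d-2, \qquad w(p):=\sum_{\tau z=p}\deg z\leq d\quad (p\in Z), \]
and such that every point lies in the forward orbit of a {\em critical} point, one with $\deg z>1$. The {\em multiplicity} of $z$ is $\deg z-1$.

Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella \cite[Theorem 1]{CGNPP} proved that a portrait consisting of $n$ fixed critical points is realized by a rational map if and only if $n\leq d$. The corresponding problem for general portraits is raised there and in \cite{FKKPS}. We show that a count of fixed points still decides the matter when just one critical point is required to be fixed. Call a point of $Z$ {\em special} if it is critical or periodic.

\begin{theorem}\label{thm:main}
Let $Z$ be a portrait of degree $d\geq2$. Suppose that
\begin{itemize}
\item[(a)] distinct special points have distinct images;
\item[(b)] there is a fixed critical point $b$ such that the nonperiodic critical points, if there are any, do not all land on $b$.
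\end{itemize}
Then $Z$ is realized by a rational map if and only if it has at most $d+1$ fixed points, at most $d$ of which are critical.
\end{theorem}

Condition (a) says that the critical values are distinct and that no critical point has preperiod exactly one. Critical orbits may still merge later, pass through other critical points, and end in superattracting or repelling cycles of any length.

Condition (b) holds whenever there is a fixed critical point $b$ and a second fixed point $z$. Indeed, if a nonperiodic critical point lands on $z$, then $b$ satisfies (b). If none does, then $z$ is critical and satisfies (b). In particular, Theorem \ref{thm:main} contains the theorem of \cite{CGNPP}.

Necessity is classical. A map of degree $d$ has at most $d+1$ fixed points. If $d+1$ of them were critical, their holomorphic indices would add up to $d+1$ rather than $1$ \cite[Theorem 12.4]{M}.

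Without (a), even the existence of a branched covering with the required branch data can fail \cite{EKS}. Our second result allows all collisions, at the price of more ramification at two fixed points. A fixed point $b$ is {\em isolated} if $\tau^{-1}(b)=\{b\}$. Let $s(p)$ be the number of special points in $\tau^{-1}(p)$.

\begin{theorem}\label{thm:collisions}
Let $s\geq2$, and let $Z$ be a portrait of degree $d$ with $s(p)\leq s$ for all $p$. Suppose that $Z$ has distinct isolated fixed points $b,b'$ with $\deg b>s$ and $\deg b'\geq s$, and that $Z$ has at most $d+2-\deg b'$ cycles. Then $Z$ is realized by a rational map.
\end{theorem}

The bound $\deg b'\geq s$ is sharp; see \S\ref{secn:examples}.

The hypotheses on $b$ and $b'$ disappear if a few critical points are left unprescribed. Define a {\em partial portrait} of degree $d$ in the same way as a portrait, except that $\sum(\deg z-1)=2d-2-\phi>0$ for some $\phi\geq0$.

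\begin{corollary}\label{cor:partial}
Let $s\geq1$, and let $Z$ be a partial portrait of degree $d$ with $s(p)\leq s$ for all $p$ and with at most $d-s$ cycles. If $\phi\geq 2s-1$, then $Z$ is a union of components of the portrait of a postcritically finite rational map of degree $d$. When $s=1$, the bound on cycles need only be imposed on fixed points.
\end{corollary}

In particular, the corresponding moduli spaces of Doyle and Silverman \cite[\S15]{DS} are nonempty.

Critically fixed maps are now completely classified \cite{H,HP}. Other realization results fall into several groups.
\begin{itemize}
\item Floyd, Kim, Koch, Parry and Saenz \cite{FKKPS} realize every polynomial portrait.
\item DeMarco, Koch and McMullen \cite{DKM} realize arbitrary dynamics on the postcritical set, without prescribing the degree.
\item Gorbovickis \cite[Corollary 1.3]{G} finds hyperbolic maps with $2d-2$ attracting cycles of any admissible periods, provided at most $d$ are fixed points. This settles the portraits made of $2d-2$ cycles, each containing a simple critical point.
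\item Small hyperbolic portraits are tabulated in \cite{census}, and the bicritical portraits all of whose topological realizations are unobstructed are listed in \cite{SS}.
\end{itemize}

We prove sufficiency by building a Thurston map one cycle at a time, with two moves which together amount to the blowing-up surgery of Pilgrim and Tan \cite{PT}. Two known ideas control the obstructions. An obstruction that crosses periodic arcs, or an invariant graph of zero entropy, is a Levy cycle \cite{PT,P}. The lifts of a Levy cycle avoid the new edges in the preimage of an invariant graph \cite[Lemma 6]{FKKPS}. We prove the version we need in \S\ref{secn:spiders}. Each cycle is then given a face, its {\em guard}, which no Levy cycle can enter. There are only $d$ faces, and the sharp bound in Theorem \ref{thm:main} comes from letting two cycles share a face when they are not both fixed.

We do not solve the general realization problem. Theorems \ref{thm:main} and \ref{thm:collisions} say nothing about portraits without a fixed critical point, and the count of cycles in Theorem \ref{thm:collisions} is only a sufficient condition.

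\section{Thurston maps and obstructions}

A {\em Thurston map} is an orientation-preserving branched covering $F:S^2\to S^2$ of degree at least two with finite postcritical set $P$. A {\em multicurve} $\Gamma$ is a finite set of disjoint, pairwise nonisotopic simple closed curves in $S^2\setminus P$, each with at least two points of $P$ on either side. Its Thurston matrix is
\[ T_{\delta\gamma}=\sum_{\gamma'}\frac{1}{\deg(F:\gamma'\to\gamma)}, \]
where $\gamma'$ runs over the components of $F^{-1}(\gamma)$ isotopic to $\delta$. We call $\Gamma$ an {\em irreducible obstruction} if $T$ is irreducible and has spectral radius at least one.

We use Thurston's theorem in the following form \cite{DH,BCT}: {\em a Thurston map with a periodic critical point and no irreducible obstruction is combinatorially equivalent to a rational map.} The periodic critical point excludes the orbifold $(2,2,2,2)$. Equivalent maps have isomorphic portraits.

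We also use two standard facts about a system of disjoint arcs ending in $P$; see \cite[Chapters 1 and 2]{FM}. A multicurve meets the arcs minimally if and only if it forms no unpunctured bigon with them. Two isotopic multicurves in minimal position are related by an ambient isotopy preserving the arcs.

\section{From spiders to Thurston maps}\label{secn:spiders}

Fix a portrait $Z$ and a fixed critical point $b$ which is the only critical point in $\tau^{-1}(b)$. Put
\[ P=\tau(Z),\qquad m(p)=\sum_{\tau z=p}(\deg z-1). \]
The points with $m(p)>0$ are the {\em critical values}.

\subsection{Spiders and their coverings}

A {\em spider} $Y\subset S^2$ is a closed disk $D$ centered at $b$, together with disjoint {\em legs} $\ell_p$. The leg $\ell_p$ joins a {\em root} on $\partial D$ to a point $p\in P$ outside $D$. The points of $P$ receive their positions as their legs are drawn.

Along with $Y$ we build a connected complex $X$ in a second sphere, and a map $g:X\to Y$. At first $Y=D$, the complex $X$ is a disk $W$, and $g(z)=z^{\deg b}$. Later $X$ consists of {\em disks}, namely $W$ and copies of $D$, and of {\em edges}, each mapping homeomorphically to a leg. The points over $P$ are {\em vertices}. A vertex at the end of exactly one edge is a {\em tip}.

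The complementary components of $X$ are open disks, called {\em holes}. The boundary circuit of a hole covers that of $Y$, and we orient it {\em forward} by lifting the positive orientation around $Y$. One hole is {\em active}, and its circuit has degree $e$. The others are {\em sealed} and have degree one. A {\em turn} is a stretch of the active boundary that goes once around $Y$.

There are three operations.
\begin{itemize}
\item {\em Adding a leg.} Draw $\ell_p$, and attach an edge at each preimage of its root.
\item {\em Grafting.} At a vertex over $p\neq b$ on the active boundary, attach a copy of $Y$ inside the active hole, by its point $p$. This raises $e$ by one.
\item {\em Pinching.} Let $x$ be a vertex over $p\neq b$ on the active boundary, and suppose the next vertex over $p$ is a tip $x'\neq x$. Drag $x'$ to $x$ through the active hole, and seal the hole bounded by the turn from $x$ to $x'$. This lowers $e$ by one.
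\end{itemize}
Grafts and pinches are the {\em moves}. Each raises the valence of one vertex by one. To {\em saturate} a critical value $v$ is to make $m(v)$ moves over $v$, so as to create one vertex of valence $\deg c$ for each critical point $c\in\tau^{-1}(v)$.

Let $k$ be the degree of $g$, let $\sigma$ be the number of sealed holes, and let $r$ be the number of moves still needed to saturate all critical values. The relations
\begin{equation}\label{eq:count}
k=e+\sigma,\qquad r+1-e=2(d-k)
\end{equation}
hold at the start and are preserved by each operation.

\subsection{Markings and guards}

We also build an orientation-preserving embedding $h$ of $Y$ in the second sphere. It sends $D$ to a small concentric disk in $W$. It sends $p$ to a vertex $\hat p$ over $\tau p$ whose final valence is $\deg p$. The vertices $\hat p$ are the {\em marked points}.

An edge is {\em clear} if $h$ has already been defined on the leg beneath it and the edge is not exposed, in the sense of (2) below. An arc is {\em safe} if it stays in the disks and in thin bands around clear edges, and has no vertex in its interior. A vertex is {\em safe} if it is joined to $W$ through disks and clear edges. We extend $h$ according to two rules.
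\begin{enumerate}
\item If $p$ is not periodic, then $h(\ell_p)$ is a safe arc.
\item On the legs of a cycle, $h$ is defined simultaneously. Each $h(\ell_p)$ is a safe arc followed by an edge $\lambda_p$ over $\ell_{\tau p}$. The edges $\lambda_p$ are called {\em periodic}. They and their cycle are {\em exposed} until the cycle is guarded.
\end{enumerate}

Suppose $h$ is defined on all the legs drawn so far. Let $R$ be a sealed hole, or any hole if the construction is finished. Call $R$ {\em empty} if no marked point, present or future, lies in the open set $R$. An exposed edge $\lambda_p$ bordering $R$ is {\em one-sided} if $R$ lies on only one side of it, and {\em pendant} if $\hat p$ is a tip.

We say that $R$ {\em guards} the cycle of $p$ if $\lambda_p$ is the only exposed edge bordering $R$, and one of the following holds.
\begin{itemize}
\item[(G1)] $\lambda_p$ is one-sided or pendant, and $R$ is empty.
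\item[(G2)] $\lambda_p$ is one-sided, and $R$ will contain just one marked point $\hat q$, where $q$ has no noncritical preimage in $P$.
\item[(G3)] $\lambda_p$ is pendant, $p$ is fixed, and $R$ will contain only nonperiodic marked points.
\end{itemize}
The hole $R$ guards the two distinct cycles of $p$ and $q$ in the following case.
\begin{itemize}
\item[(G4)] The exposed edges bordering $R$ are $\lambda_p$ and $\lambda_q$, each is one-sided or pendant, $R$ is empty, and there is no bridge.
\end{itemize}
Here a {\em bridge} is an arc $\kappa$ from $\ell_p$ to $\ell_q$ in the complement of $Y\cup P$ with two properties. First, $h(\kappa)$ is isotopic to an arc in $R$ from $\lambda_p$ to $\lambda_q$, with its ends sliding along the legs. Second, some lift of $\kappa$ joins the periodic edges over $\ell_p$ and $\ell_q$. In this definition $g$ and $h$ are the extensions to the spheres described next.

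\subsection{A criterion for rationality}

Suppose that all points of $P$ have been marked, all critical values are saturated, and $k=d$. Then $e=1$ by \eqref{eq:count}. Extend $g$ by a homeomorphism on each hole, and extend $h$ to a homeomorphism of spheres. Then $F=g\circ h$ is a Thurston map with portrait $Z$.

\begin{theorem}\label{thm:criterion}
If every cycle other than $\{b\}$ has been guarded, then $F$ is combinatorially equivalent to a rational map.
\end{theorem}

\pf Suppose $\Gamma$ is an irreducible obstruction. Take it disjoint from $D$ and in minimal position with the legs. Let $\tilde\Gamma$ consist of the components of $g^{-1}(\Gamma)$ isotopic, relative to $h(P)$, to curves of $h(\Gamma)$. Every curve of $h(\Gamma)$ is represented, and $\tilde\Gamma$ misses all the disks. The isotopy class of $h$ does not depend on the width of the bands. So we may assume that $\tilde\Gamma$ misses the band around every edge that it misses.

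We follow the construction and prove by induction that {\em $\tilde\Gamma$ misses all clear edges, and $\Gamma$ misses $\ell_p$ whenever $p$ is marked and is nonperiodic or guarded.} At the end $\Gamma$ misses $Y$, which is impossible since $S^2\setminus Y$ is an unpunctured disk.

\gap\noindent\underline{Marking a nonperiodic point $p$.} The curves of $\tilde\Gamma$ miss the safe arc $h(\ell_p)$. By minimality, $\Gamma$ misses $\ell_p$. Hence $\tilde\Gamma$ misses every edge over $\ell_p$.

\gap\noindent\underline{Marking a cycle.} Let $x_\gamma$ be the number of intersections of $\gamma\in\Gamma$ with the legs of the cycle. If all $x_\gamma$ vanish, there is nothing to prove. Otherwise let $T^\#_{\delta\gamma}$ be the number of components of $g^{-1}(\gamma)$ isotopic to $h(\delta)$. Such a component meets the $h$-images of these legs at least $x_\delta$ times, and only on periodic edges. There is exactly one periodic edge over each leg, so
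\[ \sum_\delta x_\delta T^\#_{\delta\gamma}\leq x_\gamma . \]
By irreducibility all $x_\gamma$ are positive, so $T^\#$ has spectral radius at most one. Since $T^\#\geq T$, the Perron--Frobenius theorem gives $T^\#=T$. An irreducible nonnegative integer matrix of spectral radius one is a cyclic permutation matrix. It follows that the inequalities above are equalities.

Thus each $\gamma$ has exactly one lift in $\tilde\Gamma$, and this lift has degree one. All of its $x_\gamma$ intersections with edges over the cycle lie on periodic edges, so it misses the edges that have just become clear. Moreover, it is in minimal position with the arcs $h(\ell_p)$ of the cycle. Finally, $\Gamma$ meets $\ell_p$ as often as $\tilde\Gamma$ meets $\lambda_p$, which is as often as $\Gamma$ meets $\ell_{\tau p}$. So $\tilde\Gamma$ meets every periodic edge of the cycle.

\gap\noindent\underline{Guarding a cycle.} Suppose $\Gamma$ meets the legs of a cycle guarded by $R$, and let $Y$ be the spider at that moment. By the preceding step, $\tilde\Gamma$ and $h(\Gamma)$ are isotopic multicurves in minimal position with $h(Y)$. They are therefore isotopic by an isotopy preserving $h(Y)$. Also $\tilde\Gamma$ enters $R$, and can leave it only through exposed edges.

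In case (G1), if $\lambda_p$ is one-sided, an arc of $\tilde\Gamma\cap R$ forms an unpunctured bigon with it. If $\lambda_p$ is pendant, a whole curve of $\tilde\Gamma$ lies in the disk $R\cup\lambda_p$, which has only one marked point. Both are impossible.

In case (G4), an arc of $\tilde\Gamma\cap R$ from $\lambda_p$ to $\lambda_q$ would correspond to an arc of $\Gamma\setminus Y$. That arc would be a bridge, because its lift in $\tilde\Gamma$ ends on periodic edges. So there is no such arc, and the argument for (G1) applies to each of the two edges.

In case (G2), an arc of $\tilde\Gamma\cap R$ must cut off $\hat q$. Hence an arc of $\Gamma$ and a segment of $\ell_p$ bound a disk $\Delta$ with $\Delta\cap P=\{q\}$. The lift of this arc in $\tilde\Gamma$ closes up along the periodic edge over $\ell_p$, giving a lift of $\partial\Delta$ of degree one. Since $\Delta$ contains at most one critical value, this lift bounds a disk mapping homeomorphically to $\Delta$. By the assumption on $q$, that disk is an unpunctured bigon, a contradiction.

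In case (G3), every curve of $\tilde\Gamma$ meets $\lambda_p$. It therefore bounds a disk in $R\cup\lambda_p$, where $g$ is injective and omits $b$. Let $E_\gamma\subset P$ be the set that $\gamma$ separates from $b$. Then $\tau$ maps $E_\delta$ injectively into $E_\gamma$ whenever $T_{\delta\gamma}=1$. Since $T$ is a permutation matrix, these sets consist of periodic points. Each has at least two elements, but $\hat p$ is the only periodic marked point in $R\cup\lambda_p$. \qed

\subsection{Drawing the arcs}

An exposed noncritical fixed point $z$ will sometimes be left {\em waiting} for its guard. Suppose we add several legs with consecutive roots, placed just after the root of $\ell_z$ if a point $z$ is waiting. Their lifts form $e$ {\em rows} along the active boundary. We write $A(p)$ for the tip over $p$ in the row $A$.

\begin{lemma}\label{lem:arcs}
\
\begin{enumerate}
\item If $p$ is nonperiodic and $x$ is an unmarked safe vertex over $\tau p$, then $\ell_p$ can be added and marked so that $\hat p=x$.
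\item Suppose nothing is exposed except perhaps a waiting point $z$. Add legs as above, and assign distinct edges of the rows to them. Suppose these edges, together with $\lambda_z$, occur in the same cyclic order as the corresponding roots. Then the $h$-images of the new roots can be joined to the feet of the assigned edges by safe arcs disjoint from each other and from the earlier arcs.
\end{enumerate}
\end{lemma}

\pf The disks and bands connected to $W$ through clear edges form a connected planar surface $S$. The part of $h(Y)$ in $S$ is $h(D)$ with disjoint arcs attached. For (1), travel in $S$ from $x$ until this set is reached, and follow alongside it to $h(\partial D)$. The endpoint determines the root of $\ell_p$.

For (2), the union of $h(D)$ with the arcs other than $h(\ell_z)$ has a disk neighborhood inside $S$. Join this disk to the active boundary by a strip, which follows $h(\ell_z)$ if $z$ is present. Draw parallel arcs around the disk, through the strip, and along a collar of the active boundary. \qed

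\section{Adding one component}\label{secn:piece}

From now on, either $Z$ is as in Theorem \ref{thm:collisions} and $\beta=\deg b'-1$, or $Z$ is as in Theorem \ref{thm:main} and $s=1$, $\beta=0$. In both cases $\deg b\geq s+1$ and $\beta\geq s-1$.

\subsection{The schedule}\label{subsecn:schedule}

The {\em pieces} of $Z$ are its connected components other than those of $b$ and $b'$. If $b$ is not isolated, we use (b) to find a piece with a nonperiodic critical point, and adjoin to it all the nonperiodic points landing on $b$. Each piece contains one cycle, and is called {\em fixed} if that cycle is a fixed point. The {\em weight} $M$ of a piece is the sum of its multiplicities. A piece of weight one is {\em light}. We have
\begin{equation}\label{eq:total}
\sum M=2d-1-\deg b-\beta\leq 2d-1-2s.
\end{equation}

The pieces will be grouped into at most $d-1-\beta$ {\em units}, each a single piece or a pair. The weight of a pair is the sum of its two weights. We treat the units in order of nonincreasing weight. A unit of weight $M$ makes $\min(M-1,d-k)$ grafts, where $k$ is the degree when it begins. Its other moves are pinches.

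By \eqref{eq:total}, the sum of $M-1$ over the units is at least $d-\deg b$. Hence $k=d$ once the units of weight at least two are finished. If there are exactly $d-1-\beta$ units, each makes exactly one pinch.

Within a piece, the critical values are saturated in the following order. The periodic ones come first, in the order reverse to the dynamics, starting with the image of a periodic critical point if there is one. Each nonperiodic critical value comes after the others in its forward orbit. Those landing on $b$ come last.

Now let the piece be a unit by itself. Its {\em closing value} $v^*$ is the first critical value $v$ with $m(v)>d-k$ at the time of its saturation, or the last critical value if there is no such $v$. Before $v^*$ we only graft. At $v^*$ we make $\max(1,m(v^*)-d+k)$ pinches. After $v^*$, either the piece is finished, or $k=d$ and we only pinch.

Legs are added for an initial list of points at the outset. Later, just before saturating $v$, we add the missing legs in its forward orbit, working backward to $v$.

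\begin{lemma}\label{lem:room}
At the start of each unit, $e\geq s+1$. If $y$ lies in a piece that is a unit by itself, then $w(y)\leq d-\sigma$ at the moment when $\ell_y$ is added.
\end{lemma}

\pf If $k<d$ at the start of a unit, every earlier unit has made one pinch and at least one graft, so $e\geq\deg b$. If $k=d$, then $e=r+1\geq\beta+2$. This proves the first assertion.

Let $\mu$ be the sum of $m(v)$ over the critical values $v$ whose forward orbits contain $y$. The nonspecial preimages of $y$ lie in the forward orbits of distinct critical values other than $y$. Hence $w(y)\leq\mu+s$. If $k=d$ when $\ell_y$ is added, none of these $\mu$ moves has been made, so
\[ d-\sigma=e=r+1\geq\mu+\beta+1\geq w(y). \]

If $k<d$, then $\sigma$ is the number of earlier units, and the weight $M$ of the piece is at least two. The case $\sigma=0$ is trivial. For $\sigma\geq1$ we have $(\sigma-1)(M-2)\geq0$. With \eqref{eq:total} and the ordering of the units, this gives
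\[ 2M+2\sigma\leq(\sigma+1)M+2\leq 2d+1-2s. \]
Hence $w(y)\leq M+s\leq d-\sigma$. \qed

\gap
The rest of this section proves the following.

\begin{proposition}\label{prop:piece}
Suppose that, at the start of a unit consisting of one piece, nothing is exposed except perhaps a waiting point, in whose presence $e\geq3$. Then the piece can be added according to the schedule, without marking points in sealed holes. Afterward nothing is exposed except perhaps one waiting point. If $s=1$, no new waiting point arises.
\end{proposition}

\subsection{Saturating a critical value}\label{subsecn:saturate}

If $v$ is periodic, the {\em periodic vertex} over $v$ is the end of the periodic edge over $\ell_v$.

Suppose $v$ is to be saturated by grafts only. We graft at its periodic vertex, if that is to be critical. For the nonperiodic critical points we use distinct tips over $v$ attached to the active boundary as it was at the start of the unit. There are at least $s+1$ such tips, so one is left unused.

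Suppose instead that $t\geq1$ pinches are to be made. Distribute them among the critical points $c$ over $v$, with $t_c\leq\deg c-1$. Go forward along the active boundary from a starting tip over $v$, and divide the tips over $v$ into consecutive runs of lengths $t_c+1$, the first run having $t_c\geq1$. Pinch each run to a single vertex, and then make the remaining grafts. If the periodic vertex over $v$ is on the active boundary, we start there. It begins the first run if it is to be critical, and is skipped otherwise.

This uses at most $t+s(v)$ tips, and $e$ tips are present. There are enough in each case.
\begin{itemize}
\item If $m(v)\leq d-k$, then $t=1$ is the first pinch of the unit, and $e\geq s+1$.
\item If $m(v)>d-k>0$, no pinch has been made since $\ell_v$ was added. By Lemma \ref{lem:room}, $t+s(v)\leq w(v)-d+k\leq k-\sigma=e$.
\item If $k=d$, then $e=r+1\geq m(v)+\beta+1\geq t+s$.
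\end{itemize}
Note that the turn just before the starting tip is never sealed.

\subsection{The initial list}\label{subsecn:list}

Let $v^\circ=v^*$ if $v^*$ is periodic, and let $v^\circ$ be the first critical value otherwise. We choose a list $u_1,\ldots,u_N$ of distinct points with $\tau u_i=u_{i+1}$ for $i<N$, and add their legs in this order. Let $A,B,C$ be consecutive rows, with $A$ directly after $\lambda_z$ if a point $z$ is waiting. If $e=2$, then $C=A$. There are four types.

\gap\noindent\underline{Type I}: $v^\circ$ is nonperiodic. The list is the forward orbit of $u_1=v^\circ$. It contains no other critical value. Put $\hat u_N=B(\tau u_N)$.

\gap\noindent\underline{Type II}: $v^\circ$ is the image of a periodic critical point. The list is the cycle, with $u_1=v^\circ$. Put $\hat u_N=B(u_1)$.

\gap\noindent\underline{Type III}: $v^\circ$ has period at least two, and its periodic preimage is noncritical. The list is the cycle, with $u_N=v^\circ$. Put $\hat u_N=C(u_1)$.

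\gap\noindent\underline{Type IV}: $v^\circ$ is a noncritical fixed point. Then $N=1$ and $u_1=v^\circ$. Let $\hat u_1$ be the second tip over $u_1$ before $\lambda_z$, or any tip over $u_1$ on the active boundary if no point is waiting.

\gap
Types III and IV occur only when $s\geq2$, so there $e\geq3$. In all types put $\hat u_i=A(u_{i+1})$ for $i<N$. The cyclic order is preserved, so Lemma \ref{lem:arcs}(2) supplies the arcs. We define $h$ first on the cycle and then backward along the list, so that the marking rules are respected.

When a value in the list is saturated by grafts only, we restrict the choice of its nonperiodic critical vertices:
\begin{itemize}
\item in Type I, one of them is $B(u_1)$;
\item in Types II and III, none lies in row $B$;
\item in Type III, one of those over $u_N$ is $C(u_N)$.
\end{itemize}
These choices are possible because there are at least $s+1$ rows.

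We must check that no periodic vertex which is to be critical is sealed off before its value is saturated. This could happen only if $v^*$ lies on a cycle containing a critical point. When $v^*$ is reached, the periodic vertices over the values still to come lie in row $A$, within the turn just before the periodic vertex over $v^*$. In Type III this uses that $u_1$, if it is a critical value, is saturated before $u_N$: the order is reverse to the dynamics and does not start at $u_N$. That turn is not sealed. The same holds at each later value of the cycle, since these vertices are treated in backward order along row $A$.

\subsection{The guard}

We claim that the first pinch at $v^*$ produces the required guard, of type (G1).

\gap\noindent\underline{Case 1}: $v^*=v^\circ$. In Type I, start the runs at $B(u_1)$. In Types I and II the first pinch then seals row $B$. The only exposed edge bordering this hole is $\lambda_{u_N}$, which is pendant in Type I and one-sided in Type II.

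In Type III, the tip $A(u_N)$ is skipped, and $B(u_N)$ is joined to the next tip over $u_N$. Again only $\lambda_{u_N}$ is exposed on the hole. It is pendant, unless $\hat u_N$ is critical. In that case $\hat u_N$ already carries a graft, and the edge is one-sided.

In these three types the hole misses $\lambda_z$, since $e\geq3$ when $z$ is waiting. In Type IV, the first pinch seals the turn containing $\lambda_z$. This guards $z$, and $u_1$ becomes the waiting point. If no point was waiting, no guard is needed, and $u_1$ simply begins to wait.

\gap\noindent\underline{Case 2}: $v^*$ comes after the values of the list. Once those values are saturated, there is a side of an exposed edge, or a whole pendant edge, that is preceded and followed by a full turn free of exposed sides.
\begin{itemize}
\item In Type I take $\lambda_{u_N}$. It is preceded by the graft at $B(u_1)$, and followed by the turn ending at $C(\tau u_N)$.
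\item In Type II take the side of $\lambda_{u_N}$ that comes after the grafts at $\hat u_N$. It is followed by the turn through row $B$.
\item In Type III the cycle has no critical point, and we take $\lambda_{u_N}$. It is preceded by the turn through row $B$, and followed by the graft at $C(u_N)$.
\item In Type IV take $\lambda_z$, if $z$ is present. Again $u_1$ becomes the waiting point.
\end{itemize}
Adding nonperiodic legs and grafting preserve this property. Wherever the root of $\ell_{v^*}$ falls, there are therefore two consecutive tips over $v^*$ enclosing the chosen side or edge and no other exposed side. We start the runs with these two.

\gap
If any other pinch seals off the waiting edge, that edge is then the only exposed one, and the new hole guards it.

\subsection{The remaining points}\label{subsecn:trees}

It remains to mark the points outside the list. By Lemma \ref{lem:arcs}(1), we only need suitable safe vertices. A critical point is sent to the vertex made for it, which is safe by construction. A noncritical point $p$ needs a {\em free} vertex over $y=\tau p$. This means a safe, unmarked, noncritical vertex which does not lie inside a hole sealed before $\ell_y$ was added.

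Until $v^*$ is reached, we maintain the following property after each nonperiodic critical value is saturated.
\begin{itemize}
\item[$(*)$] There is a free vertex over each point of the piece that has a leg.
\end{itemize}
It holds when the values of the list have been saturated. Indeed, each point of the list has at least $s+1$ tips in the rows, and at most $s$ are used. The one exception is $\tau u_N$ in Type I, where two are used and the graft at $B(u_1)$ provides another.

Suppose the next critical value $v$ requires new legs for $v=y_l,\ldots,y_1$, where $\tau y_i=y_{i-1}$ and $y_0$ is already placed. Then $y_1$ uses a critical vertex or a free vertex over $y_0$. The points $y_1,\ldots,y_{l-1}$ are not critical values. Each has at least two safe tips on the active boundary, of which we use one. If $v\neq v^*$, saturating $v$ leaves a free tip over $v$, and a graft at a safe vertex supplies a new free vertex over every other point. So $(*)$ persists. Such a graft also supplies a free vertex over $b$, and one has been made before any point landing on $b$ is needed.

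After $v^*$, we have $k=d$, and every vertex except the waiting one is safe. The vertices over $y$ have total local degree $d$. The number lying inside earlier holes is the value of $\sigma$ when $\ell_y$ was added, or zero if $y=b$. By Lemma \ref{lem:room}, the others have total local degree at least $w(y)$. So there is a free vertex for each noncritical preimage of $y$ still to be marked.

No point has been marked inside a sealed hole, so the guards are empty. Proposition \ref{prop:piece} is proved. \qed

\section{Proof of Theorem \ref{thm:collisions}}\label{secn:collisions}

There are at most $d-1-\beta$ pieces. Make each a unit, and add them by Proposition \ref{prop:piece}. This is possible since $e\geq s+1\geq3$ at the start of each.

Now $k=d$, only $b'$ remains, and $e=\deg b'\geq2$. Add $\ell_{b'}$. Take for $\hat b'$ a tip on the active boundary such that the following turn does not contain a waiting edge. Pinch all $e$ tips over $b'$ together, going forward from $\hat b'$. The first hole guards $b'$. If a point is still waiting, the hole containing its edge guards it. Theorem \ref{thm:criterion} completes the proof. \qed

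\section{Proof of Theorem \ref{thm:main}}

Here $s=1$ and $\beta=0$, so only Types I and II occur. Let $\nu$ be the number of pieces. If $\nu\leq d-1$, Proposition \ref{prop:piece} and Theorem \ref{thm:criterion} apply directly. Otherwise some cycles must share a pinch.

\subsection{Adding a pair}

\begin{lemma}\label{lem:pair}
Consider either two light pieces, not both fixed, or a nonfixed piece and a light fixed piece. Suppose nothing is exposed and $e\geq2$. Then both pieces can be added and guarded with one pinch, all the other moves being grafts, and with no point marked in an earlier sealed hole.
\end{lemma}

\pf Let $u_1,\ldots,u_N$ and $q_1,\ldots,q_L$ be the forward orbits of the first critical values of the two pieces. In the first two cases below, we add legs in the order
\[ u_1,\ldots,u_N,q_L,\ldots,q_1. \]
We let $B,C$ be consecutive rows, and put
\[ \hat u_i=A(u_{i+1}),\qquad \hat u_N=B(\tau u_N),\qquad \hat q_L=B(\tau q_L),\qquad \hat q_j=C(q_{j+1}) \]
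for $i<N$ and $j<L$. Here $A$, when needed, is a third row just before $B$. These edges are in the correct cyclic order.

\gap\noindent\underline{Case I}: one cycle, say that of $q_L$, contains no critical point. Saturate $q_1$ by grafts at the last tip over $q_1$ before row $B$. Let $A$ be the row on the last of these copies. Define $h$ first on the $q$-list and then on the $u$-list. The edges over $\ell_{q_1}$ are then clear, so the arcs to row $A$ can pass through the graft. Draw the arcs of $u_N$ and $q_L$ parallel to each other, with no vertex or hole between them.

Pinch $B(u_1)$ with $C(u_1)$, sealing a hole $R$. Saturate the values in the $u$-list by grafts. The exposed edges bordering $R$ are $\lambda_{u_N}$ and $\lambda_{q_L}$. Property $(*)$ holds, with free vertices $A(u_1)$, $B(q_1)$, and $C(u_i)$, $A(q_j)$ for $i,j\geq2$.

\gap\noindent\underline{Case II}: both cycles contain critical points, and one is fixed. The fixed piece is light, so we may take $N=1$. Saturate the values of the $q$-cycle by grafts. Pinch $B(u_1)$ with the next tip over $u_1$, which lies on a copy grafted at $\hat q_L$. The sealed hole $R$ meets one side of $\lambda_{u_1}$ and one side of $\lambda_{q_L}$, and no other exposed edge. The fixed piece is finished. For the other, $(*)$ holds with free vertices $C(q_1)$ and $B(q_j)$, $j\geq2$.

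\gap
In both cases we show that there is no bridge. Suppose first that one cycle is fixed. The lift of a bridge starting on its periodic edge would lie in $R$. Its other end would be on the periodic edge over the other leg. That edge ends at $A(u_N)$ or at $C(q_L)$, and does not border $R$.

Suppose next that neither cycle is fixed. Then both pieces are light, so the tips between $\lambda_{u_N}$ and $\lambda_{q_L}$ are never marked. Since $R$ is an empty disk and the two arcs are parallel, a bridge can be isotoped to follow the boundary of $Y$ directly from $\ell_{u_N}$ to the adjacent leg $\ell_{q_L}$. It passes around the end of one of these legs only if the corresponding cycle has no critical point. By (a), that end is then not a critical value. So each lift of the bridge stays in one row. But the periodic edges over these two legs lie in rows $A$ and $C$.

Thus $R$ is a guard of type (G4). At least one graft has been made, so $e\geq2$. The remaining points are added with grafts only, using $(*)$ as in \S\ref{subsecn:trees}.

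\gap\noindent\underline{Case III}: both cycles contain critical points, and neither is fixed. Each piece is then a cycle with one simple critical point. Add the $u$-cycle as in Type II, with one pinch, sealing a hole $R$. We shall place $\hat q_1$, and no other marked point, in $R$. The only preimage of $q_1$ is the critical point $q_L$, so $R$ guards the $u$-cycle by (G2).

Add the legs of $q_1,\ldots,q_L$ in this order. Let $\hat q_1$ be the tip over $q_2$ inside $R$. Let $\hat q_2,\ldots,\hat q_L$ be successive tips over $q_3,\ldots,q_L,q_1$ within one turn of the active boundary. Draw the arc to $\partial R$ first. It does not separate the surface of Lemma \ref{lem:arcs}, so the other arcs can be drawn as there. Graft at $\hat q_L$. What is left of $R$ is an empty hole, which guards the $q$-cycle by (G1). \qed

\subsection{At most $d$ fixed points}

Let $j=\nu-d+1>0$. At most $d-1$ pieces are fixed, so at least $j$ are not. By \eqref{eq:total}, at least $2\nu-(2d-3)=2j+1$ pieces are light.

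If $j$ or more light pieces are nonfixed, pair $j$ of them with other light pieces. If not, more than $j$ light pieces are fixed, and we pair $j$ of these with nonfixed pieces. This leaves exactly $d-1$ units, so each makes exactly one pinch. Proposition \ref{prop:piece}, Lemma \ref{lem:pair} and Theorem \ref{thm:criterion} now give the result.

\subsection{Exactly $d+1$ fixed points}

Choose a noncritical fixed point $z$, and set its piece aside. There are $j=\nu-d$ nonfixed pieces and at least $2j+3$ light pieces. Hence at least $j+2$ light fixed pieces remain. Pair each nonfixed piece with one of them. This gives $d-1$ units, of which at least two are single light fixed pieces.

Each unit will make one pinch. By \eqref{eq:total}, the other moves, including those of the piece of $z$, number exactly $d-\deg b$. They will all be grafts.

First add the units of weight at least two, as before. Then $e\geq2$. Next add the piece of $z$, which has Type I, using grafts only. This needs just \S\ref{subsecn:list} and property $(*)$. Now $z$ is waiting and $k=d$. So $e-1$ is the number of light units left.

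Order these so that the last has a critical fixed point, if any of them does. Add all but the last by Proposition \ref{prop:piece}, which applies since $e\geq3$ each time. The point $z$ is still waiting, and $e=2$. If the last fixed point is critical, finish as in \S\ref{secn:collisions}.

Otherwise the last piece has the form
\[ c\mapsto v=y_l\mapsto\cdots\mapsto y_1\mapsto z'\mapsto z',\qquad l\geq1. \]
The preceding unit also has a noncritical fixed point. Let $R$ be its guard. By (G3), we may mark nonperiodic points in $R$.

Place the root of $\ell_{z'}$ just before that of $\ell_z$. Let $\hat z'$ be the first tip over $z'$ after $\lambda_z$. The set $h(\ell_z\cup D\cup\ell_{z'})$ divides the surface of Lemma \ref{lem:arcs} into two parts. All the earlier legs have their $h$-images in the same part, so $\partial R$ lies in that part too.

Mark $y_1,\ldots,y_l$ successively at tips inside $R$, using Lemma \ref{lem:arcs}(1). Their roots then lie on the arc of $\partial D$ running forward from the root of $\ell_z$ to that of $\ell_{z'}$. Consequently the two tips over $v$ on the active boundary separate $\lambda_z$ from $\lambda_{z'}$. Pinch them together. The two resulting holes are empty, and they guard $z$ and $z'$. Theorem \ref{thm:criterion} completes the proof. \qed

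\subsection{Proof of Corollary \ref{cor:partial}}

Let $M=2d-2-\phi$, so that $1\leq M\leq 2d-1-2s$ and $d\geq s+1$. Put $\beta=\max(s-1,d-1-M)$. Adjoin an isolated fixed point $b$ of multiplicity
\[ 2d-2-M-\beta=\min(2d-1-s-M,\ d-1)\geq s. \]
If $\beta>0$, also adjoin an isolated fixed point $b'$ of multiplicity $\beta$. The result is a portrait of degree $d$.

For $s\geq2$, the number of cycles of $Z$ is at most $\min(d-s,M)=d-1-\beta$, so Theorem \ref{thm:collisions} applies. For $s=1$, the new portrait has at most $d$ fixed points, so Theorem \ref{thm:main} applies. \qed

\section{Examples}\label{secn:examples}

\subsection*{Newton maps}

A rational map of degree $d$ with $d$ fixed critical points is conjugate to Newton's method for a polynomial with simple roots; see \cite[\S11]{CGNPP}. Postcritically finite Newton maps are classified by graphs in \cite{LMS}. Theorem \ref{thm:main} gives a numerical answer for their portraits. A portrait with $d$ fixed critical points that satisfies (a) belongs to a Newton map exactly when it has at most one further fixed point.

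\subsection*{The second fixed point in Theorem \ref{thm:collisions}}

Let $s\geq3$ and $d=2s$. Take two points, each the image of $s$ simple critical points, and let both map to a noncritical fixed point. Add isolated fixed points $b,b'$ of local degrees $s+1$ and $s-1$. Every hypothesis of Theorem \ref{thm:collisions} holds except $\deg b'\geq s$.

Suppose $f$ realized this portrait, and move the two points to $0$ and $\infty$. Then $f$ is the square of a rational function of degree $s$, so its local degree at $b$ is at most $s$. Hence the portrait is not realized. The argument does not use $b'$. Deleting it shows that Corollary \ref{cor:partial} fails for $\phi=s-2$, so the number of unprescribed critical points must grow linearly with $s$.

\subsection*{Periodic points in condition (a)}

Consider the cubic portrait with one simple fixed critical point and three other critical points, mapping to three distinct noncritical fixed points. Its critical values are distinct, and it satisfies (b) and the counting conditions.

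A realization would be conjugate to $f(z)=z^2+a_2z+a_1+a_0/z$ with $a_0\neq0$. Its finite critical values would be its finite fixed points, so
\[ \operatorname{disc}_z\big(z^3+a_2z^2+(a_1-t)z+a_0\big)=4\big(t^3+(a_2-1)t^2+a_1t+a_0\big). \]
The coefficients of $t^2$ and $t$ give
\[ 12a_1=(a_2-2)^2,\qquad a_2\big(18a_0+a_1(a_2+4)\big)=0. \]
The constant term then leaves only
\[ (a_2,a_1,a_0)=\big(0,\tfrac13,-\tfrac2{27}\big)\quad\text{and}\quad\big(-2,\tfrac43,-\tfrac4{27}\big). \]
These maps fix the critical points $e^{i\pi/3}/3$ and $1/3$, respectively, so neither has the required portrait. Thus (a) cannot be weakened to the requirement that the critical values be distinct.

\end{document}
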